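\documentclass[a4paper,11pt]{article}

\usepackage[margin=2.8cm]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{microtype}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}

\newcommand{\fa}{\mathsf{a}}
\newcommand{\fb}{\mathsf{b}}
\newcommand{\fc}{\mathsf{c}}
\newcommand{\ff}{\mathsf{f}}
\newcommand{\fg}{\mathsf{g}}
\newcommand{\Var}{\mathrm{Var}}
\newcommand{\val}[1]{[\![#1]\!]}
\newcommand{\nf}[1]{{#1}{\downarrow}}
\newcommand{\eps}{\varepsilon}

\title{Decreasing redexes and termination of non-orthogonal\\ term rewriting systems}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\maketitle

\begin{abstract}
  We show that decreasing redexes do not imply termination, even for
  left-linear confluent term rewriting systems, and we determine for
  which shapes of critical pair diagrams they do. We also prove the
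  implication for left-linear confluent systems that are
  non-erasing. This answers both questions of problem~26 in the RTA
  list of open problems.
\end{abstract}

\section{Introduction}

A rewriting system has \emph{decreasing redexes} if its redexes can be
given ordinal degrees subject to two conditions. A residual must not
have a greater degree than the redex it comes from, and a redex
created by a step must have a smaller degree than the redex contracted
in that step. The model case is the simply typed $\lambda$-calculus,
where the degree of a redex is the size of the type of its
abstraction. Klop~\cite{Klop1980} proved that orthogonal term rewriting
systems with decreasing redexes terminate.

Problem~26 of the RTA list~\cite{DJK1991}, posed by Klop in~1991, asks
whether this remains true without orthogonality and, if not, for which
subclasses it does. As van Oostrom points out in a comment on the
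problem, for systems with bound variables the implication fails already
in the orthogonal case, by an example of
Melli\`es~\cite[Section~6.2.2]{Mellies1996}. What is left is the
first-order case, and this is the subject of the present paper.

A first negative answer can be read off a familiar variant of Toyama's
example~\cite{Toyama1987}, which we call~$R_0$:
\[
  \fc \to \fa \qquad\qquad \fc \to \fb \qquad\qquad
  \ff(\fa,\fb,x) \to \ff(x,x,x)
\]
This system is not confluent, and one might expect confluence to
restore the implication. It does not. The following system~$R_1$ is
left-linear and confluent, has decreasing redexes, and does not
terminate:
\[
  \fa \to \fb \qquad\qquad
  \ff(\fa,\fb,x) \to \fg(\ff(x,x,x),x) \qquad\qquad
  \fg(y,x) \to \ff(\fb,\fb,x)
\]
It has only one critical pair, and a single step closes it.

On the positive side, we show that a system with decreasing redexes
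terminates in each of the following cases.
\begin{enumerate}
\item[(A)] It is non-duplicating.
\item[(B)] It is \emph{outward closed}: critical pairs from overlaps at
  the root are joinable, and in every other critical pair the result
  of the inner step reduces to the result of the outer step.
\item[(C)] It is left-linear, non-erasing and confluent.
\end{enumerate}
Case~(A) is easy. Class~(B) contains the weakly orthogonal systems, the
parallel closed systems of Huet~\cite{Huet1980} and the development
closed systems of van Oostrom~\cite{Oostrom1997}, and it is not
restricted to left-linear systems. The two examples show that the
boundaries are in the right place. If the result of the outer step may
make even one step towards the common reduct, then~$R_1$ is
admitted. In~(C), neither non-erasure nor confluence can be dropped.

Case~(B) follows from a theorem that does not mention degrees: an
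outward closed system terminates as soon as it is innermost
terminating. The closest earlier work is that of Gramlich. Extending a
result of O'Donnell~\cite{ODonnell1977} on orthogonal systems, he proved
this for locally confluent systems all of whose overlaps are at the
root~\cite{Gramlich1995}. He later gave criteria that admit certain
inner overlaps~\cite{Gramlich1996}, and the idea of asking for a
reduction from the inner result to the outer one is his. We know of no
earlier proof that allows an arbitrary such reduction, which may be
empty or may lie entirely below the root. Our proof labels each symbol
by the values of its arguments, as in Zantema's semantic
labelling~\cite{Zantema1995}. Here, however, the fact that the values
form a model has to be proved together with termination.

Case~(C) recalls the classical theorem that weak normalization implies
termination for non-erasing orthogonal
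systems~\cite{ODonnell1977,Klop1980}. In the presence of overlaps
neither weak normalization nor innermost termination is enough, and
our proof makes essential use of the degrees. It starts from minimal
non-terminating terms, as in the dependency pair
method~\cite{ArtsGiesl2000}.

\section{Proof overview}\label{sec_overview}

This section explains informally where the difficulties lie and how we
deal with them. The definitions are collected in
Section~\ref{sec_definitions} and the proofs in
Section~\ref{sec_proofs}.

We use standard notions of term
rewriting~\cite{BaaderNipkow1999,Terese2003}. The subterm of~$t$ at
position~$p$ is~$t|_p$, the result of replacing it by~$s$ is~$t[s]_p$,
and~$\eps$ is the root position. We write $p \le q$ if~$q$ is at or
below~$p$. The number of occurrences of a variable~$x$ in~$t$
is~$|t|_x$. The sign~$=$ denotes identity of terms, and~$+$ denotes the
sum of multisets.

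As long as no redex is copied, each step decreases the multiset of the
degrees of all redexes in the term. This gives~(A), and it gives
innermost termination for every system with decreasing redexes
(Lemma~\ref{lem_noncopying}). So an infinite reduction has to rely on
copying. In~$R_1$ we have
\[
  \ff(\fa,\fb,\fa) \to \fg(\ff(\fa,\fa,\fa),\fa)
  \to \fg(\ff(\fa,\fb,\fa),\fa) \to \cdots
\]
Of the three copies of~$\fa$ under the new~$\ff$, one is left alone to
match the pattern, one is contracted, and one is saved for the next
round. The saved copy is a residual forever, so the degrees never get a
chance to drop. In an orthogonal system one could contract the redex
before copying it and keep the rest of the reduction. Here this would
destroy the pattern $\ff(\fa,\fb,x)$.

For~(B) we give each term a value, namely its normal form under a fixed
innermost strategy. A position is called live if the symbol at that
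position, applied to the values of its arguments, is a redex. Innermost
termination provides an ordinal rank for each such redex. The weight of
a position is the multiset of the ranks on the path leading to it, and
we measure a term by the weights of its live positions.

It remains to see that a step $l\theta \to r\theta$ decreases the
measure. If the root is the only live position of~$l$, this is
straightforward. Otherwise there is a critical peak at a heaviest live
position~$q$ of~$l$, and its closing reduction consists of steps to
which an induction hypothesis applies. The trouble is that the peak
appears only after the variables below~$q$ have been replaced by their
values. The closing reduction therefore tells us nothing directly about
the redexes in those variables, which~$r$ may copy many times. We get
around this by using the peaks at \emph{all} the heaviest positions to
show that every position of~$r$ is strictly lighter than~$q$. The
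copies then land in lighter places, and their number does not matter
(Lemma~\ref{lem_step}).

For~(C) we follow a residual that is saved forever and replace it by a
fresh variable~$x$. Let~$N_i$ be the normal form of the $i$-th term of
the reduction after this replacement, and let~$n$ be the normal form of
the saved redex. Each time a copy is split off, $N_{i+1}$ arises
from~$N_i$ by replacing some occurrences of~$x$ by~$n$ and
normalizing. The set of these occurrences is not empty, because the
system is non-erasing. The normalizations fit together into a single
reduction of a term with smaller degrees, so almost all of them are
empty. From then on each split lowers the number of occurrences of~$x$,
and so there are only finitely many splits
(Lemma~\ref{lem_counting}). A saved redex that is no longer copied
plays no part in the reduction. We can then normalize it without losing
the infinite reduction, and the degrees drop after all.

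\section{Definitions}\label{sec_definitions}

A \emph{term rewriting system} (TRS) is a finite set of rules $l \to r$
such that~$l$ is not a variable and $\Var(r) \subseteq \Var(l)$. There
are infinitely many variables. A TRS is \emph{non-duplicating} if
$|r|_x \le |l|_x$ for all rules $l \to r$ and variables~$x$, and
\emph{non-erasing} if $\Var(r) = \Var(l)$ for all rules. A term is
\emph{prime} if it is reducible and all its proper subterms are normal
forms. A step is \emph{innermost} if it rewrites a prime subterm.

\begin{definition}\label{def_residual}
  A \emph{redex} of~$t$ is a pair $(p, l \to r)$ such that~$t|_p$ is an
  instance of~$l$. Its \emph{pattern} is the set of positions~$pu$
  with~$u$ a non-variable position of~$l$. Two redexes \emph{overlap}
  if their patterns intersect.

  Let $t \to t'$ contract $(p, l \to r)$. A position~$q$ with
  $p \not\le q$ is its own only \emph{descendant}. If~$l|_u$ is a
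  variable~$x$, then the descendants of~$puv$ are the positions~$pu'v$
  with $r|_{u'} = x$. Positions in the contracted pattern have no
  descendants. A redex $(q',\rho)$ of~$t'$ is a \emph{residual} of a
  redex $(q,\rho)$ of~$t$ if~$q'$ is a descendant of~$q$ and $(q,\rho)$
  does not overlap the contracted redex. A redex of~$t'$ that is not a
  residual is \emph{created}. Descendants and residuals extend to
  reductions by transitivity.
\end{definition}

In a left-linear TRS a position is a descendant of at most one
position, and a redex that does not overlap the contracted one has a
residual at each descendant of its position. The pattern of such a
residual consists of descendants of the positions in the original
pattern.

\begin{definition}\label{def_dr}
  A TRS has \emph{decreasing redexes} if there is an ordinal
  $\#(t,\Delta)$, for each term~$t$ and each redex~$\Delta$ of~$t$,
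  such that for every step $t \to t'$ contracting~$\Delta$ and every
  redex~$\Gamma'$ of~$t'$:
  \begin{enumerate}
  \item if $\Gamma'$ is a residual of~$\Gamma$, then
    $\#(t',\Gamma') \le \#(t,\Gamma)$;
  \item if $\Gamma'$ is created, then $\#(t',\Gamma') < \#(t,\Delta)$.
  \end{enumerate}
  The degrees are \emph{local} if $\#(t,(p,\rho))$ depends only
  on~$t|_p$ and~$\rho$.
\end{definition}

The wording of problem~26 may be read with or without locality. Our
positive results do not assume it. In our counterexamples the degree of
a redex depends only on its root symbol, so they apply under either
reading.

\begin{definition}\label{def_closed}
  Let $l \to r$ and $l' \to r'$ be variants of rules without common
  variables, let~$q$ be a non-variable position of~$l$, and
  let~$\sigma$ be a most general unifier of~$l|_q$ and~$l'$. Then
  $(l\sigma[r'\sigma]_q,\ r\sigma)$ is a \emph{critical pair}. It is an
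  \emph{overlay} if $q = \eps$, and \emph{inner} otherwise.

  Let $m,n \in \mathbb{N} \cup \{\infty\}$. A TRS is
  \emph{$(m,n)$-closed} if its overlays are joinable and, for each
  inner critical pair $(t,s)$, there is a common reduct that~$t$
  reaches in at most~$m$ steps and~$s$ in at most~$n$ steps. It is
  \emph{outward closed} if it is $(\infty,0)$-closed.
\end{definition}

The next two definitions concern a fixed innermost terminating TRS. Let
$t > s$ mean that~$s$ is obtained from~$t$ by a non-empty sequence of
innermost steps and passages to proper subterms. An innermost step of a
subterm is an innermost step of the whole term, so~$>$ is
well-founded. Let~$h(t)$ be the ordinal rank of~$t$ in this order.

\begin{definition}\label{def_value}
  For each prime term~$u$ fix a one-step reduct~$u^\circ$. The
  \emph{value} of a term is defined by $\val{x} = x$ and
  \[
    \val{f(t_1,\ldots,t_k)} =
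    \begin{cases}
      u & \text{if $u$ is a normal form,}\\
      \val{u^\circ} & \text{if $u$ is prime,}
    \end{cases}
    \qquad\text{where } u = f(\val{t_1},\ldots,\val{t_k}).
  \]
\end{definition}

By induction on~$>$, the value~$\val{t}$ is well defined and is a normal
form reached from~$t$ by innermost steps. A normal form is its own
value. The value of a term does not change when a subterm is replaced
by one with the same value.

\begin{definition}\label{def_measure}
  If $t|_p = f(t_1,\ldots,t_k)$, put
  $t^p = f(\val{t_1},\ldots,\val{t_k})$. The position~$p$ is
  \emph{live} in~$t$ if~$t^p$ is reducible. The \emph{weight}~$w_t(p)$
  of an arbitrary position~$p$ is the multiset of the ordinals~$h(t^q)$
  for the live positions $q \le p$. We put
  \[
    \mu(t) = \{ (p, w_t(p)) \mid p \text{ is live in } t \},
  \]
  and we let~$\nu(t)$ be the multiset of the weights of the pairs
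  in~$\mu(t)$.
\end{definition}

Weights are well-ordered by the multiset order of Dershowitz and
Manna~\cite{DershowitzManna1979}, and so are finite multisets of
weights. We write~$<$ for both orders. For finite multisets $A,B$ of
pairs, $A \succ B$ means that~$B$ arises from~$A$ by replacing one or
more pairs, each by finitely many pairs of smaller weight. This is
again a multiset order. It is transitive and well-founded, and it is
preserved by adding the same multiset to both sides. Its reflexive
closure is~$\succeq$. Clearly $\mu(t) \succ \mu(s)$ implies
$\nu(t) > \nu(s)$. We keep the positions in~$\mu$ for the sake of the
following consequence of the definition:
\begin{itemize}
\item[($\ast$)] if $A \succeq B$ and no pair in~$A$ has weight greater
  than~$M$, then no pair in~$B$ has weight greater than~$M$, and each
  pair of weight~$M$ in~$B$ belongs to~$A$.
\end{itemize}

\section{Termination proofs}\label{sec_proofs}

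We begin by verifying the counterexamples.

\begin{lemma}\label{lem_examples}
  The systems~$R_0$ and~$R_1$ are left-linear, have decreasing redexes
  with local degrees, and do not terminate. The system~$R_0$ is
  non-erasing and has no inner critical pairs. The system~$R_1$ is
  confluent and $(0,1)$-closed.
\end{lemma}

\begin{proof}
  In both systems we determine the degree from the root symbol, so
  residuals keep their degrees. A term $\ff(t,t,t)$ is never an
  instance of $\ff(\fa,\fb,x)$. Moreover, a step whose contractum has
  root~$\ff$ or~$\fg$ creates no redex above itself. Indeed, a
  $\fg$-redex above it was already present, and so was an $\ff$-redex,
  because the step must have taken place in its third argument.

  In~$R_0$ give degree~$1$ to the $\fc$-redexes and degree~$0$ to the
  $\ff$-redexes. A $\fc$-step creates at most an $\ff$-redex, and an
  $\ff$-step creates nothing. There is a cycle
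  $\ff(\fa,\fb,\fc) \to \ff(\fc,\fc,\fc) \to^* \ff(\fa,\fb,\fc)$. The
  other claims about~$R_0$ are evident.

  In~$R_1$ give degrees $2,1,0$ to the redexes with roots
  $\fa,\ff,\fg$. An $\fa$-step creates at most an $\ff$-redex, an
  $\ff$-step creates only a $\fg$-redex, and a $\fg$-step creates
  nothing. An infinite reduction was given in
  Section~\ref{sec_overview}. The only non-trivial critical pair is
  $(\ff(\fb,\fb,x),\ \fg(\ff(x,x,x),x))$, and its second term rewrites
  to the first in one step. For confluence, define
  \[
    x^\bullet = x, \quad \fa^\bullet = \fb^\bullet = \fb, \quad
    \ff(s,t,u)^\bullet = \ff(s^\bullet,t^\bullet,u^\bullet), \quad
    \fg(s,t)^\bullet = \ff(\fb,\fb,t^\bullet).
  \]
  Then $t \to^* t^\bullet$ by induction on~$t$. Inspection of the three
  rules shows that $t \to s$ implies $t^\bullet = s^\bullet$.
\end{proof}

The part of Klop's result that survives in every TRS is the
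following. Call a step by $l \to r$ with substitution~$\sigma$
\emph{non-copying} if~$\sigma(x)$ is a normal form whenever
$|r|_x > |l|_x$.

\begin{lemma}\label{lem_noncopying}
  A TRS with decreasing redexes has no infinite sequence of non-copying
  steps. In particular, it is innermost terminating, and it terminates
  if it is non-duplicating.
\end{lemma}

\begin{proof}
  Consider a non-copying step $t \to t'$ by $l \to r$ with
  substitution~$\sigma$. For each~$x$ with~$\sigma(x)$ reducible, choose
  an injection from the occurrences of~$x$ in~$r$ to those in~$l$. This
  yields an injection that sends each residual in~$t'$ to a redex
  of~$t$ of which it is a residual. The injection does not lower
  degrees, and the contracted redex is not in its range. All other
  redexes of~$t'$ have a smaller degree than the contracted one. So the
  finite multiset of the degrees of all redexes decreases.
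\end{proof}

We turn to outward closed systems. In the next two lemmas the TRS is
assumed to be innermost terminating. For a substitution~$\theta$
let $\hat\theta(x) = \val{\theta(x)}$. For a set~$X$ of variables
let~$\theta_X$ agree with~$\hat\theta$ on~$X$ and with~$\theta$
elsewhere.

\begin{lemma}\label{lem_measure}
  \begin{enumerate}
  \item\label{m_live} A term is reducible if and only if it has a live
    position.
  \item\label{m_prime} If~$u$ is prime, then
    $\mu(u) = \{(\eps,\{h(u)\})\}$. If moreover $u \to s$, then every
    position of~$s$ has weight less than~$\{h(u)\}$.
  \item\label{m_context} Let $t|_p = s$. Then
    \[
      \mu(t) = A + \{ (pq, W + w) \mid (q,w) \in \mu(s) \},
    \]
    where~$A$ and~$W$ do not change when~$s$ is replaced by a term with
    the same value. Hence $\nu(s) \le \nu(t)$. Also, if
    $\val{s} = \val{s'}$ and $\mu(s) \succ \mu(s')$, then
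    $\mu(t) \succ \mu(t[s']_p)$.
  \item\label{m_subst} For every term~$u$ we have
    $\val{u\theta} = \val{u\theta_X}$ and
    $\mu(u\theta) = \mu(u\theta_X) + E_X(u)$, where
    \[
      E_X(u) = \{ (oq,\ w_{u\hat\theta}(o) + w) \mid
      u|_o = x \in X,\ (q,w) \in \mu(\theta(x)) \}.
    \]
  \end{enumerate}
\end{lemma}

\begin{proof}
  \begin{enumerate}
  \item If~$t|_p$ is prime or a non-variable normal form, then
    $t^p = t|_p$. Every reducible term has a prime subterm.
  \item The first claim follows as in~(\ref{m_live}). The step
    $u \to s$ is innermost, and~$s|_p$ reduces to~$s^p$ by innermost
    steps. So $h(s^p) < h(u)$ for every live position~$p$ of~$s$.
  \item Let~$A$ consist of the pairs at the positions~$q$ with
    $p \not\le q$, and let~$W$ consist of the ordinals~$h(t^q)$ for the
    live positions~$q$ strictly above~$p$. For these positions~$t^q$
    depends on~$s$ only through~$\val{s}$.
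  \item Apply~(\ref{m_context}) at each occurrence of a variable
    from~$X$, and note that $\mu(\hat\theta(x))$ is empty
    by~(\ref{m_live}). \qedhere
  \end{enumerate}
\end{proof}

\begin{lemma}\label{lem_step}
  If the TRS is outward closed, then $\val{l\theta} = \val{r\theta}$
  and $\mu(l\theta) \succ \mu(r\theta)$ for every rule $l \to r$ and
  every substitution~$\theta$.
\end{lemma}

\begin{proof}
  Induction on~$\nu(l\theta)$. By
  Lemma~\ref{lem_measure}(\ref{m_context}), the induction hypothesis
  gives:
  \begin{itemize}
  \item[(IH)] if $\nu(t) < \nu(l\theta)$ and $t \to^* t'$, then
    $\val{t} = \val{t'}$ and $\mu(t) \succeq \mu(t')$.
  \end{itemize}
  The term~$l\hat\theta$ is reducible, so it has live positions. All of
  them are non-variable positions of~$l$. Let~$M$ be their greatest
  weight and~$Q$ the set of those with weight~$M$. There is no live
  position strictly below a position $q \in Q$, for it would be
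  heavier. By Lemma~\ref{lem_measure}(\ref{m_live}) the term
  $u_q = l\hat\theta|_q$ is therefore prime. Put $X_q = \Var(l|_q)$. We
  first establish three claims.
  \begin{enumerate}
  \item[(a)] $\val{l\hat\theta} = \val{r\hat\theta}$.
  \item[(b)] Every position of~$r\hat\theta$ has weight less than~$M$.
  \item[(c)] $\mu(l\theta_{X_q}) \succ \mu(r\theta_{X_q})$ for every
    $q \in Q$.
  \end{enumerate}

  Suppose $\eps \in Q$. Then $Q = \{\eps\}$, the term $u = l\hat\theta$
  is prime, and $M = \{h(u)\}$. Claims~(b) and~(c) hold by
  Lemma~\ref{lem_measure}(\ref{m_prime}). The terms~$u^\circ$
  and~$r\hat\theta$ are both obtained from~$u$ by a root step, so they
  are joinable because overlays are. Both have a smaller
  $\nu$-measure than~$u$, and $\nu(u) \le \nu(l\theta)$ by
  Lemma~\ref{lem_measure}(\ref{m_subst}). Hence~(IH) gives
  $\val{r\hat\theta} = \val{u^\circ} = \val{u}$, which is~(a).

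  Suppose $\eps \notin Q$. Let $q \in Q$, and let~$\theta'$ be
  either~$\hat\theta$ or~$\theta_{X_q}$. In both cases
  $l\theta'|_q = u_q$. Put $t = l\theta'[u_q^\circ]_q$. Then
  $(t, r\theta')$ is an instance of an inner critical pair, so
  $t \to^* r\theta'$. We have $\val{u_q^\circ} = \val{u_q}$ by
  Definition~\ref{def_value}. Thus $\val{t} = \val{l\theta'}$, and by
  Lemma~\ref{lem_measure}(\ref{m_prime}, \ref{m_context}) the
  set~$\mu(t)$ arises from~$\mu(l\theta')$ by replacing $(q,M)$ by
  pairs of smaller weight. In particular
  $\nu(t) < \nu(l\theta') \le \nu(l\theta)$, and~(IH) yields
  \[
    \val{l\theta'} = \val{t} = \val{r\theta'}
    \qquad\text{and}\qquad
    \mu(l\theta') \succ \mu(t) \succeq \mu(r\theta').
  \]
  This proves~(a) and~(c). For~(b) take $\theta' = \hat\theta$. By
  ($\ast$), no live position of~$r\hat\theta$ has weight greater
  than~$M$, and those of weight~$M$ belong to $Q \setminus \{q\}$. This
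  holds for every $q \in Q$, so there are none of weight~$M$. The
  weight of any position is either empty or equal to the weight of a
  live position, so~(b) follows.

  Now $\val{l\theta} = \val{r\theta}$ by~(a). Fix $q \in Q$ and let
  $X = X_q$. Each $x \in X$ occurs in~$l$ at some position~$o$
  below~$q$, and $w_{l\hat\theta}(o) = M$. A pair in~$E_X(r)$ has
  weight $w_{r\hat\theta}(o') + w$, where $r|_{o'} = x \in X$ and~$w$ is
  the weight of a pair in~$\mu(\theta(x))$. By~(b) this is less than
  $M + w$, which is the weight of a pair in~$E_X(l)$. Hence
  $E_X(l) \succeq E_X(r)$. Together with~(c) and
  Lemma~\ref{lem_measure}(\ref{m_subst}) this gives
  \[
    \mu(l\theta) = \mu(l\theta_X) + E_X(l)
    \succ \mu(r\theta_X) + E_X(r) = \mu(r\theta). \qedhere
  \]
\end{proof}

\begin{theorem}\label{thm_innermost}
  Every outward closed, innermost terminating TRS terminates.
\end{theorem}

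\begin{proof}
  By Lemma~\ref{lem_step} and
  Lemma~\ref{lem_measure}(\ref{m_context}), every step decreases~$\mu$.
\end{proof}

Case~(C) cannot be obtained from innermost termination. Consider the
left-linear non-erasing system
\[
  \fa \to \fb \qquad\qquad \fg(x) \to \ff(x,x) \qquad\qquad
  \ff(\fa,\fb) \to \fg(\fa).
\]
The first two rules terminate and the third is never used in an
innermost step. Normal forms with respect to the first two rules are
unique and are invariant under all three, so the system is
confluent. Yet it has the cycle
$\fg(\fa) \to \ff(\fa,\fa) \to \ff(\fa,\fb) \to \fg(\fa)$. We therefore
need a stronger consequence of Definition~\ref{def_dr}.

\begin{lemma}\label{lem_delta}
  In a TRS with decreasing redexes one can assign an
  ordinal~$\delta(s)$ to each term~$s$ so that the following hold
  whenever $s \to^* s'$ and~$p$ is a position of~$s'$.
  \begin{enumerate}
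  \item $\delta(s'|_p) \le \delta(s)$.
  \item If~$s$ is reducible and no redex of~$s$ has a residual in~$s'$
    at or below~$p$, then $\delta(s'|_p) < \delta(s)$.
  \end{enumerate}
\end{lemma}

\begin{proof}
  For a term~$t$ and a position~$o$, let $d(t,o)$ be the maximum of
  $\#(t,\Delta) + 1$ over the redexes~$\Delta$ of~$t$ at or below~$o$,
  or~$0$ if there are none. Let~$\delta(s)$ be the least $d(t,o)$ with
  $t|_o = s$. Choose~$t$ and~$o$ attaining this minimum, and perform
  the reduction $s \to^* s'$ inside~$t$. By induction on its length,
  each redex at or below~$o$ has $\# + 1 \le \delta(s)$, and the
  inequality is strict unless the redex is a residual of a redex
  of~$s$. Both claims follow by considering $d(t[s']_o, op)$.
\end{proof}

From here until Theorem~\ref{thm_nonerasing} the TRS is left-linear,
non-erasing and confluent, and it has decreasing redexes. By
Lemma~\ref{lem_noncopying} each term~$t$ has a normal form~$\nf{t}$,
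which is unique and contains the same variables as~$t$. We write
$t\{x := s\}$ for substitution.

\begin{lemma}\label{lem_exhaust}
  Let $t|_p = c$ be an instance of a left-hand side, let~$x$ be a fresh
  variable, and let $N = \nf{(t[x]_p)}$. Then
  $\delta(N\{x := \nf{c}\}) < \delta(t)$.
\end{lemma}

\begin{proof}
  Instantiate a reduction $t[x]_p \to^* N$ to $t \to^* N\{x := c\}$.
  Continue to $N\{x := \nf{c}\}$ by normalizing each substituted copy
  of~$c$, beginning with a step at its root. By Lemma~\ref{lem_delta}
  it suffices to show that no redex~$\Delta$ of~$t$ has a residual at
  the end.

  If the pattern of~$\Delta$ has no position at or below~$p$, then by
  left-linearity~$\Delta$ is a redex of~$t[x]_p$. Its residuals in
  $N\{x := c\}$ then correspond to residuals in~$N$, and there are
  none. Otherwise the pattern of each residual in $N\{x := c\}$ meets a
  substituted copy of~$c$. If the residual lies within this copy, its
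  own residuals stay there, and the copy is reduced to normal form. If
  it lies above the copy, its pattern contains the root of the copy,
  and the root step overlaps it.
\end{proof}

\begin{lemma}\label{lem_counting}
  Let $t_0 \to t_1 \to \cdots$ be an infinite reduction, and suppose
  that every term~$s$ with $\delta(s) < \delta(t_0)$ terminates. Let
  $p_0, p_1, \ldots$ be positions such that~$p_{i+1}$ is a descendant
  of~$p_i$, the $i$-th step is not at or below~$p_i$, and
  $c = t_0|_{p_0}$ is an instance of a left-hand side. Then only
  finitely many~$p_i$ have more than one descendant in~$t_{i+1}$.
\end{lemma}

\begin{proof}
  The $i$-th step is either parallel to~$p_i$, or~$p_i$ is at or below
  a variable position of the contracted redex. So $t_i|_{p_i} = c$ for
  all~$i$. Let $x,y$ be fresh variables, $n = \nf{c}$ and
  $N_i = \nf{(t_i[x]_{p_i})}$. Let~$v_i$ be~$t_{i+1}$ with~$x$
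  at~$p_{i+1}$ and~$y$ at all other descendants of~$p_i$, and let
  $M_i = \nf{v_i}$.

  By left-linearity $t_i[x]_{p_i} \to v_i\{y := x\}$. Also by
  left-linearity, identifying two variables in a normal form yields a
  normal form. Hence
  \[
    N_i = M_i\{y := x\}.
  \]
  Next, $t_{i+1}[x]_{p_{i+1}} = v_i\{y := c\}$ reduces to
  $M_i\{y := n\}$. So by confluence there is a reduction
  \[
    \pi_i \colon M_i\{y := n\} \to^* N_{i+1}.
  \]
  Substituting~$n$ for~$x$ turns~$\pi_i$ into a reduction of the same
  length from $N_i\{x := n\}$ to $N_{i+1}\{x := n\}$. The term
  $N_0\{x := n\}$ terminates by Lemma~\ref{lem_exhaust}. Therefore~$\pi_i$
  is empty for all large~$i$, and for these~$i$
  \[
    |N_i|_x = |M_i|_x + |M_i|_y = |N_{i+1}|_x + |M_i|_y.
  \]
  If~$p_i$ has more than one descendant, then~$y$ occurs in~$v_i$, and
  so in~$M_i$ because the TRS is non-erasing. In that case
  $|N_{i+1}|_x < |N_i|_x$. This can happen only finitely often.
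\end{proof}

\begin{theorem}\label{thm_nonerasing}
  Every left-linear, non-erasing, confluent TRS with decreasing redexes
  terminates.
\end{theorem}

\begin{proof}
  Suppose not, and let~$\xi$ be the least value of~$\delta$ on
  non-terminating terms. Call a term \emph{minimal} if it does not
  terminate but all its proper subterms do. By Lemma~\ref{lem_delta}
  there is a minimal term~$t_0$ with $\delta(t_0) = \xi$.

  We construct a reduction $t_0 \to t_1 \to \cdots$ and positions
  $\eps = o_0 \le o_1 \le \cdots$ such that each~$t_i|_{o_i}$ is
  minimal. Given~$t_i$ and~$o_i$, perform a step in~$t_i|_{o_i}$ that
  leaves this subterm non-terminating, and let $o_{i+1} \ge o_i$ be the
  position of a minimal subterm of the result. If the step is strictly
  below~$o_i$, then $o_{i+1} = o_i$. As the arguments of a minimal term
  terminate, infinitely many steps take place at the current~$o_i$. All
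  terms~$t_i$ are non-terminating, so $\delta(t_i) = \xi$.

  Form a forest whose vertices on level~$i$ are those residuals
  in~$t_i$ of redexes of~$t_0$ that lie at or below~$o_i$. The children
  of a vertex are its residuals on the next level. Every level is
  finite. A position not at or below~$o_i$ is unaffected by the $i$-th
  step, so each vertex on level~$i+1$ has a parent, which is unique by
  left-linearity.

  Consider an infinite branch, and let~$p_i$ be the position of its
  vertex on level~$i$. If $p_i = o_i$, the branch would stay at this
  position until the next step at it. That step overlaps the vertex and
  would end the branch. So~$p_i$ is strictly below~$o_i$, and
  $c_i = t_i|_{p_i}$ terminates. No step is at~$p_i$. If the $i$-th
  step is below~$p_i$ then $c_i \to c_{i+1}$, and otherwise
  $c_i = c_{i+1}$. Hence from some level on no step is at or
  below~$p_i$. Lemma~\ref{lem_counting}, applied from that level, shows
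  that only finitely many vertices of the branch have more than one
  child.

  It follows that the whole forest has only finitely many vertices with
  more than one child. Otherwise these vertices and their ancestors
  would form an infinite forest with finite levels. By K\"onig's lemma
  it would have an infinite branch. Beyond the last splitting vertex of
  that branch the original forest consists of the branch alone, so the
  later vertices of the branch are not ancestors of any splitting
  vertex, a contradiction.

  The sizes of the levels are therefore eventually non-increasing, and
  thus eventually constant. Choose~$j$ so that every vertex on a level
  $i \ge j$ has exactly one child. There are then only finitely many
  infinite branches. By increasing~$j$ we may also assume that, for
  $i \ge j$, the $i$-th step is not at or below any vertex of
  level~$i$. It does not overlap such a vertex either, since the vertex
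  has a child.

  Let~$P$ be the set of outermost positions of vertices on
  level~$j$. Write $t_j = t\theta$, where~$t$ has distinct fresh
  variables at the positions in~$P$. The terms substituted by~$\theta$
  for these variables terminate. We claim that the whole reduction
  from~$t_j$ is the $\theta$-instance of a reduction from~$t$. Suppose
  this holds up to~$t_i$. The occurrences of the fresh variables are
  then the descendants of the positions in~$P$. None of them is strictly
  above~$o_i$, because~$t_i|_{o_i}$ does not terminate. Those at or
  below~$o_i$ are positions of vertices. Hence no position in the
  pattern of the $i$-th step is at or below an occurrence of a fresh
  variable, and by left-linearity the step can be performed before
  applying~$\theta$. This proves the claim.

  All these steps are at or below~$o_j$, so~$t|_{o_j}$ does not
  terminate, and neither does any instance of it. Let~$t'$ be obtained
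  from~$t_j$ by normalizing the subterms at the positions
  in~$P$. Then~$t'|_{o_j}$ is such an instance. But after the reduction
  $t_0 \to^* t_j \to^* t'$ no redex of~$t_0$ has a residual at or
  below~$o_j$, because all such residuals in~$t_j$ were inside the
  subterms that we normalized. So $\delta(t'|_{o_j}) < \xi$ by
  Lemma~\ref{lem_delta}, contrary to the choice of~$\xi$.
\end{proof}

If degrees are required to be local, the assumption of left-linearity
in Theorem~\ref{thm_nonerasing} is redundant.

\begin{lemma}\label{lem_local}
  A TRS that has decreasing redexes with local degrees is left-linear.
\end{lemma}

\begin{proof}
  Suppose that~$x$ occurs more than once in the left-hand side of a
  rule $l \to r$. Among the instances of~$l$ choose one, say~$s$, whose
  root redex for this rule has the least degree, and let~$s'$ be its
  contractum. If $s' = s$, then~$r$ is not a variable, so the step
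  $s \to s'$ creates the very redex it contracts, which is
  impossible. Otherwise, substitute~$s$ for one occurrence of~$x$ in~$l$
  and~$s'$ for the others. The resulting term is not an instance
  of~$l$, but it becomes one when~$s$ is contracted. This step creates a
  redex for $l \to r$ of smaller degree than that of~$s$, a
  contradiction.
\end{proof}

We can now state the answer to problem~26.

\begin{theorem}\label{thm_main}
  \begin{enumerate}
  \item Decreasing redexes do not imply termination, even for
    left-linear confluent TRSs with local degrees.
  \item Let $m,n \in \mathbb{N} \cup \{\infty\}$. Decreasing redexes
    imply termination for all $(m,n)$-closed TRSs if and only if
    $n = 0$. For $n = 0$ the joinability of overlays cannot be omitted.
  \item Let~$\mathcal{P}$ be a subset of the three properties
    ``non-duplicating'', ``non-erasing'' and ``confluent''. Decreasing
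    redexes imply termination for all left-linear TRSs with the
    properties in~$\mathcal{P}$ if and only if~$\mathcal{P}$ contains
    the first property or both of the other two.
  \end{enumerate}
\end{theorem}

\begin{proof}
  The first claim is witnessed by~$R_1$ (Lemma~\ref{lem_examples}).

  An $(m,0)$-closed TRS is outward closed. If it has decreasing
  redexes, it is innermost terminating by Lemma~\ref{lem_noncopying} and
  terminating by Theorem~\ref{thm_innermost}. The system~$R_1$ is
  $(m,n)$-closed whenever $n \ge 1$, and~$R_0$ has no inner critical
  pairs. This proves the second claim.

  In the third claim, sufficiency is Lemma~\ref{lem_noncopying} and
  Theorem~\ref{thm_nonerasing}. In the remaining cases~$\mathcal{P}$
  contains at most ``non-erasing'' or at most ``confluent'', and~$R_0$
  or~$R_1$, respectively, is a counterexample.
\end{proof}

\end{document}
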